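\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\hO{\widehat{\mathcal{O}}}
\def\px{\partial_{z}}
\def\Ass{A^{\mathrm{ss}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\sloppy
\title[A local-global principle for integrability]{A local-global principle for the integrability of parameterized Fuchsian differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

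\begin{abstract}
We prove an analogue of Grothendieck's $p$-curvature conjecture for isomonodromy. A completely reducible regular singular system with constant singular points is integrable with respect to a derivation of the parameters if and only if it is so modulo almost all primes. This happens exactly when the derivation kills the characteristic polynomial of almost every $p$-curvature. The order of the system and its dependence on the parameters are arbitrary. We deduce that the $p$-curvatures determine the parameterized Galois group of such a system when this group is Zariski dense in $\mathrm{SL}_n$, and that they characterize the Schlesinger equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a linear differential system
$$\px Y=A(z,t)Y,$$
where $A$ is an $n\times n$ matrix which is rational in $z$ and meromorphic in some parameters $t$. Its parameterized Galois group, see \cite{CS}, describes the algebraic relations among the solutions and their derivatives with respect to $t$. The computation of this group rests on one question. Given a derivation $\partial$ with respect to the parameters, is there a compatible equation $\partial Y=BY$ with $B$ rational in $z$? If so, the system is called $\partial$-integrable, or isomonodromic. For the equation $\px^2y=ry$, Dreyfus showed in \cite{Dre} that this amounts to the existence of a rational solution $b$ of
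\begin{equation}\tag{$*$}\label{eqD}
\tfrac12\px^3b=2r\,\px b+b\,\px r-\partial r,
\end{equation}
and that, in the absence of Liouvillian solutions, the derivations with this property determine the group. We refer to \cite{GO,MOS} for higher order.

For the usual Galois group, the conjectures of Grothendieck and Katz \cite{Kat82} predict a description in terms of the reductions of the system modulo primes $p$, through the $p$-curvatures. They are known when the identity component of the group is solvable \cite{CC,And89,Bos,And04}, and are open in general. It is natural to ask whether integrability can also be read modulo primes. For instance, if \eqref{eqD} has a rational solution modulo almost every $p$, does it have one in characteristic zero? The degrees of the solutions modulo $p$ may grow with $p$, so that linear algebra does not answer the question.

Let $\chi_p$ be the characteristic polynomial of the $p$-curvature. Our main result is the following; see Theorem~\ref{main} for the precise statement.

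\begin{maintheo}
Consider a completely reducible regular singular system with coefficients in $F(z)$, where $(F,\partial)$ is any differential field of characteristic zero. Assume that $\partial$ kills the singular points that are not apparent. The following are equivalent:
\begin{enumerate}
\item The system is $\partial$-integrable.
\item The system is $\partial$-integrable modulo almost all primes.
\item For almost all $p$, we have $\partial\chi_p=0$ modulo $p$.
\end{enumerate}
\end{maintheo}

In other words, a deformation is isomonodromic exactly when it is isospectral for the $p$-curvatures. No hypothesis is made on the Galois group, and the Grothendieck--Katz conjecture is used only for quadratures, where it is a theorem. The singular points may also move, provided that some integrable derivation moves them in the same way. This covers the Schlesinger equations. We do not prove the equivalence for arbitrary motions of the singular points, nor for irregular singularities.

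The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are elementary. The closest earlier results on the converse have stronger hypotheses. The constancy of the monodromy in certain families with \emph{vanishing} $p$-curvatures is proved in \cite[\S4]{PSW}; see also \cite{And04}. On a fixed projective curve, $\chi_p$ defines the Hitchin morphism of \cite{LP}, whose properness \cite{Gro} controls the algebraic families along which $\chi_p$ is \emph{constant}. Condition (3) is much weaker. It allows $\chi_p$ to depend on $t^p$, and it may hold for half of the primes for a system that is not integrable; see Example~\ref{exss}. Moreover, with several parameters the integral curves of $\partial$ are usually transcendental, so one cannot restrict to an algebraic one-parameter family. The sequence $(\chi_p)$ is the arithmetic support of \cite{Kon}, and other aspects of its dependence on parameters are studied in \cite{KO,EV}. The $p$-curvature of the isomonodromy equations themselves, which is a different object, is the subject of \cite{LL}. For $q$-difference equations, a description of parameterized Galois groups by curvatures is given in \cite{DH}.

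\medskip
In the first section we fix our conventions on reduction modulo primes. We also recall two classical tools: the theorem of Chudnovsky and Andr\'e on exact forms, and the formal splitting of a singularly perturbed system.

The second section contains the proof. We view $\partial$ as a vector field without rational first integral on a projective variety $Z$. Either the traces of the monodromy are holomorphic on $Z$, hence constant, or the system is singularly perturbed along a divisor $D$. In the second case, we show that the periods of the WKB expansion are formal first integrals of $\partial$ along $D$. They are multivalued and need not converge. However, their level sets are compact, and we use this to produce a rational first integral, which is a contradiction. The argument allows singular and non-reduced spectral curves.

The third section gives examples.

\section{Integrable systems and $p$-curvature}\label{sec1}

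Let $F$ be a field of characteristic zero with a derivation $\partial$. We extend $\partial$ to the algebraic closure $\overline F$, and then to $\overline F(z)$ by $\partial z=0$. For $A\in \mathrm M_n(F(z))$, we write $[A]$ for the system $\px Y=AY$. It is \emph{$\partial$-integrable} if there exists $B\in\mathrm M_n(F(z))$ such that
\begin{equation}\label{eqint}
\px B+BA-AB=\partial A.
\end{equation}
This property is invariant under gauge transformations. It is also insensitive to extensions of $F$: a solution of \eqref{eqint} over a larger field can be specialized to one over $\overline F$, and then averaged over its Galois conjugates.

We write $[\Ass]$ for the direct sum of the composition factors of $[A]$. Its formation commutes with extensions of $F$. We say that $[A]$ is \emph{regular singular} if, at each point of $\PP^1(\overline F)$, some gauge transformation gives $A\,dz$ at most a simple pole. The \emph{singular points} are those where no gauge transformation removes the pole. Thus apparent singularities are not counted.

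Let $(f_p)$ be a sequence, indexed by the primes, in a field $\K$ of characteristic zero. We write $f_p\equiv0$ if there is a finitely generated subring $R\subset\K$ with $f_p\in pR$ for almost all $p$, that is, for all but finitely many $p$. For polynomials, this notation applies to each coefficient. The relation $f_p\equiv0$ is preserved by any derivation of $\K$.

\begin{lem}\label{lemind}
Let $\K\subset\K'$ be fields of characteristic zero, and let $c_1,\dots,c_m\in\K'$ be linearly independent over $\K$. Let the $f_{j,p}$ belong to a finitely generated subring of $\K$. If $\sum_j c_jf_{j,p}\equiv0$ in $\K'$, then $f_{j,p}\equiv0$ in $\K$ for every $j$.
\end{lem}

\begin{proof}
Choose a finitely generated ring $R'\subset\K'$ containing the $c_j$ and such that $\sum c_jf_{j,p}\in pR'$ for almost all $p$. The $\K$-algebra $\K[R']$ is finitely generated and geometrically reduced. Hence there are $\K$-algebra morphisms $\varphi_1,\dots,\varphi_m$ from it to a finite extension $\K_1$ of $\K$ with $\det(\varphi_i(c_j))\ne0$. Applying them gives $f_{j,p}\equiv0$ in $\K_1$. Let $1=\alpha_1,\alpha_2,\dots$ be a basis of $\K_1$ over $\K$. Every finitely generated subring of $\K_1$ lies in $\bigoplus R\alpha_i$ for some finitely generated subring $R\subset\K$, and the result follows.
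\end{proof}

Put $A_1=A$ and $A_{j+1}=\px A_j+A_jA$, and let
$$\chi_p(T)=\det(T-A_p)\in F(z)[T].$$
Over a commutative ring of characteristic $p$ on which $\px^p=0$, the matrix $-A_p$ is the $p$-curvature $(\px-A)^p$; see \cite{Kat70,Kat82}. Over such a ring, $\chi_p$ is therefore invariant under gauge transformations and multiplicative for block triangular systems. Passing to the determinant of the system and using Jacobson's formula, we also have
\begin{equation}\label{eqtrace}
\tr A_p=(\tr A)^p+\px^{p-1}(\tr A).
\end{equation}
In particular, the condition $\partial\chi_p\equiv0$ depends only on the equivalence class of $[\Ass]$.

Let $R\subset F$ be a finitely generated ring and $q\in R[z]$ a monic polynomial such that $A$ and $\partial A$ have entries in $R[z,1/q]$. We say that $[A]$ is \emph{$\partial$-integrable modulo almost all primes} if, for some such $R$ and almost all $p$, the equation \eqref{eqint} has a solution over $\kappa(\mathfrak p)(z)$ for a dense set of points $\mathfrak p\in\Spec R/pR$. Here $\kappa(\mathfrak p)$ is the residue field. For instance, when $F=\Q(t_1,\dots,t_m)$, it suffices to have a solution over $\mathbb F_p(t_1,\dots,t_m,z)$ for almost all $p$.

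\begin{lem}\label{lemeasy}
If $[A]$ is $\partial$-integrable, then it is so modulo almost all primes. The latter property implies $\partial\chi_p\equiv0$.
\end{lem}

\begin{proof}
For the first claim, reduce $B$. For the second, let $\varepsilon^2=0$. The equation \eqref{eqint} says that $1+\varepsilon B$ is a gauge transformation from $[A]$ to $[A+\varepsilon\partial A]$. The polynomial attached to the second system is $\chi_p+\varepsilon\partial\chi_p$. So $\partial\chi_p$ vanishes at a dense set of points of $\Spec R/pR$, and this scheme is reduced for almost all $p$.
\end{proof}

Our only input from transcendence theory is Grothendieck's conjecture for quadratures.

\begin{theo}[Chudnovsky--Andr\'e]\label{theoCA}
Let $\kappa$ be a finitely generated field of characteristic zero, let $\K$ be a finite extension of $\kappa(z)$, and let $f\in\K$. If $\px^{p-1}f\equiv0$, then $f\in\px\K$.
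\end{theo}

For number fields, see \cite{CC}, \cite[Chapter VIII]{And89} or \cite[Theorem 2.9]{Bos}. The general case follows by specialization: a non-exact form on the generic member of a family of curves remains non-exact on the members over a dense open subset of the base.

The next lemma is the usual formal block decomposition; see \cite{Was}.

\begin{lem}\label{lemsplit}
Let $\mathcal R$ be a commutative ring, complete and separated for an ideal $I$, with a derivation $\px$ such that $\px I\subset I$. Let $\hbar\in I$ satisfy $\px\hbar=0$. Let $C\in\mathrm M_n(\mathcal R)$, with reduction $\overline C$ modulo $I$. Assume that $\det(y-\overline C)=Q'Q''$, where $Q',Q''$ are monic with invertible resultant, and that $\ker Q'(\overline C)$ and $\ker Q''(\overline C)$ are free. Then $\mathcal R^n$ has a unique direct summand $\mathcal V$ which is stable under $\hbar\px-C$ and reduces to $\ker Q'(\overline C)$. Both $\mathcal V$ and $\mathcal R^n/\mathcal V$ are free.
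\end{lem}

\begin{proof}
After a change of basis, $C=(C_{ij})_{1\le i,j\le2}$ is block diagonal modulo $I$. Then $\mathcal V$ is the graph of a matrix $X$ with entries in $I$, subject to
$$C_{22}X-XC_{11}=\hbar\px X-C_{21}+XC_{12}X.$$
The operator on the left is invertible, so $X$ is determined modulo $I^j$ by induction on $j$.
\end{proof}

By uniqueness, the lemma applies to sheaves of such rings as well. Suppose that $C$ is a companion matrix, and let $m=\deg Q'$. Then $\ker Q'(\overline C)$ consists of the sequences that satisfy the linear recurrence defined by $Q'$, and similarly for $Q''$. The freeness assumption is therefore satisfied, and the first $m$ coordinates identify $\mathcal V$ with $\mathcal R^m$.

\section{The local-global principle}\label{sec2}

Until \S\ref{subsum}, we assume that $[A]$ is regular singular, that $\partial$ kills its finite singular points, and that $\partial\chi_p\equiv0$. We want to prove that $[\Ass]$ is $\partial$-integrable.

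\subsection{}\label{subred}
We begin with some reductions. Let $S$ consist of the singular points and $\infty$. Over $\overline F$, the system comes from a vector bundle $E$ on $\PP^1$ with a connection $\nabla$ having simple poles in $S$ and no other pole. We call the eigenvalues of the residues the \emph{exponents}. By the cyclic vector lemma, $[A]$ is equivalent to a scalar equation $Ly=0$, where
$$L=\px^n+c_1\px^{n-1}+\dots+c_n,\qquad c_i=P_i/P_0,\qquad P_i\in\overline F[z].$$
Let $K\subset\overline F$ be a finitely generated field over which all these data are defined, including the points of $S$ and the exponents.

The restriction of $\partial$ to $K$ can be written $\sum\alpha_j\partial_j$, where the $\partial_j$ are derivations of $K$ and the $\alpha_j\in\overline F$ are linearly independent over $K$. Each $\partial_j$ kills the finite points of $S$, and $\partial_j\chi_p\equiv0$ by Lemma~\ref{lemind}. If $B_j$ solves \eqref{eqint} for $\Ass$ and $\partial_j$, then $\sum\alpha_jB_j$ solves it for $\Ass$ and $\partial$. So we may assume that $F=K$. After a finite extension, we may also assume that every coefficient of every $P_i$ is an $n!$-th power in $K$.

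Let $k$ be the field of $\partial$-constants of $K$. It is algebraically closed in $K$.

\begin{lem}\label{lemexp}
The exponents belong to $k$.
\end{lem}

\begin{proof}
Let $s\in S$. The change of variable $z\mapsto1/z$ multiplies the $p$-curvature by $(-z^2)^p$, so we may assume that $s$ is finite. Choose a basis in which $A=\Theta/(z-s)+O(1)$, and let $\theta_1,\dots,\theta_n$ be the eigenvalues of $\Theta$. The value of $(z-s)^pA_p$ at $s$ is $\Theta(\Theta-1)\cdots(\Theta-p+1)$, which is $\Theta^p-\Theta$ modulo $p$. Since $\partial s=0$, we obtain
$$\partial\prod_i(T-\theta_i^p+\theta_i)\equiv0.$$
Choose a finitely generated $\partial$-stable ring $R\subset K$ in which this relation holds, and in which the non-zero $\partial\theta_i$ are units. For large $p$, pass to the residue field at a minimal prime of the reduced ring $R/pR$. If a derivation of this field kills a monic polynomial of degree less than $p$, then it kills its roots. Thus $\partial\theta_i=-\partial(\theta_i^p-\theta_i)$ vanishes in this field. It is not a unit of $R$, so it is zero.
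\end{proof}

\subsection{}\label{subD}
We now construct a model of $K$. If $V$ is a local domain, we denote by $V\langle z\rangle$ the localization of $V[z]$ at the \emph{primitive} polynomials, that is, those with non-zero reduction modulo the maximal ideal.

Choose $n!$-th roots $\xi$ of the non-zero coefficients of the $P_i$. Consider the finite set formed by $1$, the $\xi$, and the $(\xi/\xi')^{n!/i}$ for $1\le i\le n$. By resolution of singularities, $K$ has a smooth projective model $Z_k$ over $k$ on which the quotient of any two elements of this set is a morphism to $\PP^1$. Near any point, each non-zero $P_i$ is then the product of some $\xi_i^{n!}$ and a primitive polynomial. The fractional ideal generated by $1$ and the $(\xi_i/\xi_0)^{n!/i}$ is locally principal. It is therefore equal to $\cO(D)$ for an effective divisor $D$.

Fix an embedding $k\subset\C$, and let $Z$ be the connected complex manifold deduced from $Z_k$. By construction, if $\hbar$ is a local equation of $D$ at a point $\zeta\in Z$, then
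\begin{equation}\label{eqmodel}
\begin{array}{l}
\hbar^ic_i\in\cO_{Z,\zeta}\langle z\rangle\text{ for all }i,\\[2pt]
\text{and if }\zeta\in D,\text{ their reductions }b_i\in\C(z)\text{ at }\zeta\text{ are not all zero.}
\end{array}
\end{equation}
As a common denominator of the $\hbar^ic_i$ we take the primitive part of $P_0$. We call the zeros of its reduction at $\zeta$ the \emph{bad values} of $z$ at $\zeta$. The divisor $D$ plays the role of the boundary in Simpson's compactification \cite{Sim} of the moduli space of connections.

We view $\partial$ as a rational vector field on $Z$. The differential ring $K\otimes_k\C$ is simple and its constants are $\C$. Hence its field of fractions has no new constants:
\begin{equation}\label{eqconst}
\{f\in\C(Z)\mid\partial f=0\}=\C.
\end{equation}

\begin{propo}\label{propobounded}
If $D=0$, then $[\Ass]$ is $\partial$-integrable.
\end{propo}

\begin{proof}
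Let $Z^\circ$ be a dense open subset, defined over $k$, on which all the data of \S\ref{subred} specialize. For a loop $\gamma$ in $\PP^1(\C)\setminus S$, the trace of the monodromy along $\gamma$ is a holomorphic function on $Z^\circ$. Let $\zeta\in Z$, and deform $\gamma$ so that it avoids the bad values at $\zeta$. By \eqref{eqmodel}, the coefficients of $L$ are holomorphic near $\{\zeta\}\times\gamma$. So the trace extends holomorphically to $Z$, and it is constant.

Choose $\zeta_0\in Z^\circ(\overline k)$, and choose $\zeta_1\in Z^\circ(\C)$ generic over $k$. The regular singular systems $[A(\zeta_0)]$ and $[A(\zeta_1)]$ have monodromy representations with the same character. By the Riemann--Hilbert correspondence, their semisimplifications are equivalent over $\C(z)$. The point $\zeta_1$ is a $k$-embedding of $K$ in $\C$. Extend $\partial$ through this embedding to a derivation of $\C$. This derivation kills $\overline k$, so the semisimplification of $[A(\zeta_0)]$ is integrable, with $B=0$. Therefore $[\Ass]$ is $\partial$-integrable over $\C$, and hence over $K$.
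\end{proof}

It remains to show that $D=0$. From now on we assume that $D\ne0$, and we look for a contradiction with \eqref{eqconst}.

\subsection{}\label{subspec}
Let $\hbar$ be a local equation of $D$. In the unknowns $y,\hbar\px y,\dots,\hbar^{n-1}\px^{n-1}y$, the equation $Ly=0$ becomes
\begin{equation}\label{eqcomp}
\hbar\px Y=CY,
\end{equation}
where $C$ is a companion matrix. At a point of $D$, the characteristic polynomial of $C$ is
\begin{equation}\label{eqspec}
y^n+b_1(z)y^{n-1}+\dots+b_n(z).
\end{equation}
Its zero set is the spectral curve. Put $q=\prod_{s\in S\setminus\{\infty\}}(z-s)$.

\begin{lem}\label{lemlattice}
Let $V\subset K$ be the local ring of $Z_k$ at a generic point of $D$, and take $\hbar\in V$.
\begin{enumerate}
\item Some $G\in\mathrm{GL}_n(V\langle z\rangle)$ transforms \eqref{eqcomp} into a system $\hbar\px Y=C^*Y$ with $C^*\in\mathrm M_n(V[z,1/q])$.
\item Over the residue field of $V$, the differential $b_i\,dz^i$ has no pole outside $S$, and has poles of order at most $i-1$ in $S$.
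\end{enumerate}
\end{lem}

\begin{proof}
The ring $V\langle z\rangle$ is the local ring of $\PP^1_V$ at the generic point of the closed fibre. The bundle $E$ on $\PP^1_K$ and the lattice $V\langle z\rangle^n$ of \eqref{eqcomp} determine a reflexive coherent sheaf $\mathcal E$ on $\PP^1_V$. It is locally free, since $\PP^1_V$ is regular of dimension two. The operator $\hbar\nabla$ maps $\mathcal E$ to $\mathcal E\otimes\Omega^1_{\PP^1_V/V}(S)$, because it does so in codimension one. Projective modules over $V[z]$ are free, by Seshadri's theorem, and this proves (1).

On the closed fibre, $-\hbar\nabla$ is linear, with characteristic polynomial \eqref{eqspec} and simple poles in $S$. The points of $S$ stay distinct there, since they are defined over $k$. By Lemma~\ref{lemexp}, the exponents belong to $V$, so the residues of $\hbar\nabla$ become nilpotent on the closed fibre. This proves (2).
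\end{proof}

Let $\mathcal B$ be the finite-dimensional space of the $b=(b_1,\dots,b_n)\in\C(z)^n$ that satisfy the conditions in (2). The group $\C^*$ acts on it with weight $i$ on $b_i$. Let $D^\times$ be the complement of the zero section in the restriction of the line bundle $\cO(-D)$ to $D_{\mathrm{red}}$. An element of $\mathcal B$ is determined by its values at sufficiently many points $z$, and near a given $\zeta$ these points can be chosen away from the bad values. So \eqref{eqmodel} and Lemma~\ref{lemlattice} give a $\C^*$-equivariant morphism
$$b:D^\times\longrightarrow\mathcal B\setminus\{0\}.$$
It is proper, because $D$ is compact and the weights are positive.

Let $\mathcal U$ be a small ball in the image of $b$, around a general point. The following properties hold over a dense Zariski open subset of this image, hence over $\mathcal U$. The smooth projective models $\overline\Sigma_b$ of the reduced spectral curves, which may be disconnected, form a smooth proper family $\overline\Sigma\to\mathcal U$. The points of $\overline\Sigma_b$ lying above $S$, or above a value of $z$ where two distinct branches of \eqref{eqspec} meet, form disjoint sections. Along each of these sections, $z$ has constant ramification index.

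Let $\Sigma_b\subset\overline\Sigma_b$ be the complement of these points. The multiplicity $m$ of $y$ as a root of \eqref{eqspec} is locally constant on the family of the $\Sigma_b$. Choose a locally constant basis $\gamma_1,\dots,\gamma_\nu$ of $H_1(\Sigma_b,\Z)$ made of loops, and define $\varpi:\mathcal U\to\C^\nu$ by
$$\varpi_j(b)=\int_{\gamma_j}m\,y\,dz.$$

\begin{lem}\label{lemperiod}
For every non-zero tangent vector $v$ to $\mathcal U$, we have $d\varpi(v)\notin(i\R)^\nu$.
\end{lem}

\begin{proof}
The form $\omega=y\,dz$ is holomorphic on the total space $\overline\Sigma$. This is clear away from $S$. Near a section above a finite $s\in S$, we have $z-s=w^e$ for a local coordinate $w$ on the fibres. By Lemma~\ref{lemlattice}~(2), the function $(z-s)y$ is holomorphic and vanishes for $w=0$. So $\omega=e(z-s)y\,dw/w$ is holomorphic. The same argument applies at $\infty$.

Let $\tilde v$ be a local lift of $v$ to $\overline\Sigma$. The restriction of $\iota_{\tilde v}d\omega$ to $\overline\Sigma_b$ does not depend on the lift, so it is a holomorphic form $\omega_v$ on $\overline\Sigma_b$. On $\Sigma_b$ we may choose the lift with $\tilde v(z)=0$, and then $\omega_v=\tilde v(y)\,dz$. Hence $d\varpi(v)$ is the vector of periods of $m\,\omega_v$. A holomorphic form on a compact Riemann surface with purely imaginary periods is zero. Finally, if $\omega_v=0$, then all the roots of \eqref{eqspec} are stationary, and so $v=0$.
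\end{proof}

Thus $\varpi$ is an immersion. It is homogeneous of degree one, and the lemma, applied to the generator of the $\C^*$-action, shows that it does not vanish. Put $d=\dim\mathcal U$. After renumbering the loops, translating $\mathcal U$ by $\C^*$ and shrinking it, we may assume that $\varpi_1,\dots,\varpi_d$ are coordinates on $\mathcal U$ and that $\varpi_1=1$ at the centre.

Let $U$ be a small ball in the hypersurface $\{\varpi_1=1\}$, which is transverse to the orbits. The projection $b^{-1}(U)\to D_{\mathrm{red}}$ is then a local isomorphism. The finite part of the Stein factorization of $b^{-1}(U)\to U$ is generically \'etale. After replacing $U$ by a smaller ball, not necessarily concentric, we can therefore choose a connected component $W$ of $b^{-1}(U)$ such that
\begin{equation}\label{eqstein}
b:W\to U\text{ is proper and surjective, and }b_*\cO_W=\cO_U.
\end{equation}
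This property persists when $U$ is shrunk further.

Let $\hO$ be the pullback to $W$ of the sheaf $\varprojlim_j\cO^{\mathrm{an}}_Z/\cO(-jD)$. Let $I\subset\hO$ be the ideal of $D_{\mathrm{red}}$, so that $\hO/I=\cO_W$. Since $W\subset D^\times$, it singles out the local holomorphic equation $\hbar$ of $D$ up to a factor in $1+I$. We use this normalization below.

\subsection{}\label{subwkb}
We now define the periods of the WKB expansion. For an equation of order two they are the quantum periods of Voros \cite{Vor}.

Let $\zeta\in W$. Let $(z_0,y_0)$ be a point of $\Sigma_{b(\zeta)}$ which is \emph{good}, in the sense that $z_0$ is not a bad value at $\zeta$. Near $(\zeta,z_0)$, the matrix $C$ is holomorphic. On $W\times\C$, its characteristic polynomial has a holomorphic root through $y_0$, of multiplicity $m$, which is distinct from the other roots. Apply Lemma~\ref{lemsplit} to this root, in the completion of $\cO^{\mathrm{an}}_{Z\times\C}$ along $D\times\C$. We obtain a subsystem $\mathcal V$ of \eqref{eqcomp}, of rank $m$. In the first $m$ coordinates, it reads $\hbar\px Y=C'Y$. We put
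$$\lambda=\hbar^{-1}\tr C',\qquad\text{so that}\qquad\hbar\lambda=my\ \text{ modulo }I.$$
Multiplying $\hbar$ by a unit independent of $z$ changes the unknowns by a diagonal matrix independent of $z$, and so does not change $\lambda$.

Represent each $\gamma_j$ by a loop of good points. For parameters close to $\zeta$, its projection to the $z$-line still lifts to a loop of good points. We may thus set
$$a_j=\int_{\gamma_j}\lambda\,dz,\qquad a=(a_1,\dots,a_\nu).$$
The $a_j$ are sections of $\hbar^{-1}\hO$ near $\zeta$, and
\begin{equation}\label{eqlead}
\hbar a=\varpi\circ b\ \text{ modulo }I.
\end{equation}

\begin{propo}\label{propowkb}
\begin{enumerate}
\item Another choice of the loops changes $a$ by a constant in $\Lambda=(2\pi i\Z)^\nu$.
\item We have $\partial a=0$.
\end{enumerate}
\end{propo}

\begin{proof}
The divisors $jD$ have no embedded components, so a section of $\hbar^{-1}\hO$ which vanishes on a dense open set is zero. As $\Lambda$ is discrete, it suffices to prove both claims near each point of a dense subset of $W$. We may therefore assume that $\zeta$ lies above a generic point of $D$ in $Z_k$. Let $V$ be the corresponding local ring and $\kappa$ its residue field. The elements of $V$ define holomorphic germs at $\zeta$. Since $\lambda$ does not depend on $\hbar$, we take $\hbar\in V$ in this proof, and rescale $y$ accordingly.

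(1) Two choices of loops differ, in homology, by small circles around the points of $\Sigma_{b(\zeta)}$ that are not good. Consider such a circle, bounding a disc in $\Sigma_{b(\zeta)}$. We may assume that the matrices $G^{\pm1}$ of Lemma~\ref{lemlattice} are holomorphic along it. The matrix $C^*$ is holomorphic on the whole disc, and there the root $y$ is distinct from the other roots. Lemma~\ref{lemsplit} gives a free subsystem $\mathcal V^*$ over the disc. Let $\hbar\lambda^*$ be the trace of its matrix in some basis. The integral of $\lambda^*dz$ along the circle is zero.

By uniqueness, $G$ identifies $\mathcal V$ with $\mathcal V^*$ along the circle. So $\lambda=\lambda^*+\px f/f$ there, where $f$ is the determinant of a change of basis, and is a unit. The integral of $\lambda\,dz$ is therefore $2\pi i$ times the winding number of the reduction of $f$.

(2) Let $x_1=x$ be a uniformizer of $V$. Choose $x_2,x_3,\dots\in V$ whose residues form a transcendence basis of $\kappa$ over $k$. The $x_i$ are local coordinates at $\zeta$, and expansion in powers of $x$ gives an embedding $K(z)\subset\kappa(z)((x))$. We have $\partial=\sum f_i\,\partial/\partial x_i$ with $f_i\in K$. Let $\K=\kappa(z,y)$ be the function field of the component of the spectral curve that carries $\gamma_j$. The derivations $\partial$ and $\px$ extend to $\K((x))$, where they commute.

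The series in $\K((x))$ whose coefficients lie in a finitely generated ring form a field. By Eisenstein's theorem on algebraic series, this field contains $K$, hence $K(z)$. So we can find a finitely generated ring $R\subset\K$ with the following properties:
\begin{itemize}
\item $R$ is stable under $\px$ and under the $\partial/\partial x_i$ with $i\ge2$, and $\px^p=0$ on $R/pR$ for almost all $p$;
\item $R((x))$ contains $\hbar^{\pm1}$, the $f_i$ and the entries of $C$;
\item the polynomial $\chi_p$ of $[C/\hbar]$ satisfies $\partial\chi_p\in pR((x))[T]$ for almost all $p$;
\item the polynomial \eqref{eqspec} factors over $R$ as $Q'Q''$ with invertible resultant, where $Q'$ is the factor of degree $m$ attached to the root $y$.
\end{itemize}
For the first property, it is enough to localize $R$ so that it is stable under these derivations and unramified over $R_1[z]$ for some $R_1\subset\kappa$.

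Lemma~\ref{lemsplit} applies over $R[[x]]$. It makes \eqref{eqcomp} block triangular, with diagonal blocks $C'$ and $C''$. By uniqueness, $C'$ is the expansion of the matrix defined above, and so $\lambda\in R((x))$.

Now reduce modulo a large $p$. We have $\chi_p=\chi'\chi''$, where $\chi'$ and $\chi''$ are attached to $[C'/\hbar]$ and $[C''/\hbar]$. By the recursion that defines $A_p$, the matrix $\hbar^p(C'/\hbar)_p$ is equal to $C'^p$ modulo $x$, and likewise for $C''$. Hence, after multiplication by a power of $\hbar$, the resultant of $\chi'$ and $\chi''$ is equal modulo $x$ to the $p$-th power of the resultant of $Q'$ and $Q''$. It is therefore a unit of $(R/pR)((x))$.

It now follows from
$$\chi''\,\partial\chi'+\chi'\,\partial\chi''=\partial\chi_p=0$$
that $\chi'$ divides $\partial\chi'$. Since $\chi'$ is monic, we get $\partial\chi'=0$. By \eqref{eqtrace}, this gives
$$0=\partial\big(\lambda^p+\px^{p-1}\lambda\big)=\px^{p-1}(\partial\lambda)\quad\text{in }(R/pR)((x)).$$
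So every coefficient $g\in\K$ of the series $\partial\lambda$ satisfies $\px^{p-1}g\equiv0$. By Theorem~\ref{theoCA}, each form $g\,dz$ is exact. Therefore $\partial a_j=\int_{\gamma_j}\partial\lambda\,dz=0$.
\end{proof}

\subsection{}\label{subalg}
We call the local sections $a+\ell$, with $\ell\in\Lambda$, the \emph{determinations} of $a$. They are formal first integrals of $\partial$, with poles along $D$. We now combine them into first integrals without poles.

By \eqref{eqlead}, the section $h=1/a_1$ generates the same ideal as $\hbar$. The tuple
$$\beta=(a_2/a_1,\dots,a_d/a_1)$$
has entries in $\hO$, and it reduces modulo $I$ to the coordinates of the map $b:W\to U$. For any holomorphic function $c$ on $U$, Taylor's formula thus defines a section $c(\beta)$ of $\hO$, and $\partial$ kills it. A change of determination multiplies $h$ by an element of $1+h\hO$, and does not change $\beta$ modulo $h$.

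For $j>d$, we have $\varpi_j=\Phi_j(\varpi_1,\dots,\varpi_d)$ on $\mathcal U$, where $\Phi_j$ is holomorphic and homogeneous of degree one. For $b\in U$, define a linear map $\pi_b:\C^\nu\to\C^{\nu-d}$ by
$$\pi_b(\ell)_j=\ell_j-\sum_{i\le d}\ell_i\,\frac{\partial\Phi_j}{\partial\varpi_i}(b),\qquad d<j\le\nu.$$
Its kernel is the image of $d\varpi$ at $b$. By Lemma~\ref{lemperiod}, the map $\pi_b$ is injective on $(i\R)^\nu$. In particular,
\begin{equation}\label{eqdiscrete}
\pi_b\text{ maps }\Lambda\text{ injectively onto a discrete subgroup.}
\end{equation}

\begin{lem}\label{lemreg}
After shrinking $U$, we can attach to each determination of $a$ a tuple $u=(u_{d+1},\dots,u_\nu)$ of sections of $\hO$, compatibly with restrictions, in such a way that:
\begin{enumerate}
\item $\partial u=0$;
\item replacing $a$ by $a+\ell$ changes $u$ by $\pi_b(\ell)$ modulo $I$.
\end{enumerate}
\end{lem}

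\begin{proof}
Fix $j>d$, and start with $u_j=a_j-a_1\Phi_j(1,\beta)$. It satisfies (1), and it satisfies (2) by Taylor's formula. It may have poles, but $hu_j\in I$ by \eqref{eqlead}. We lower the order of the poles step by step, keeping these three properties.

Assume that $u_j$ has a pole. Let $l/l'$, with $l,l'$ positive integers, be the maximum of $-\ord_\Gamma(u_j)/\ord_\Gamma(h)$ over the local branches $\Gamma$ of $W$. The maximum exists, because the multiplicities of $D$ are bounded and $hu_j\in I$. By (2), it does not depend on the determinations. Since $Z$ is smooth, $u_j^{l'}h^l$ is a section of $\hO$.

A change of determination adds to $u_j$ an element of $\hO$, and hence adds to $u_j^{l'}h^l$ an element of $I$. The reduction of $u_j^{l'}h^l$ is therefore a single-valued holomorphic function on $W$, and it is not identically zero. By \eqref{eqstein}, it is equal to $c\circ b$ for a holomorphic function $c$ on $U$. Shrink $U$ so that $c$ has no zero. Then $u_j^{l'}h^l$ is a unit, so that $1/u_j\in I$. Put
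$$w=u_j^{l'}h^l/c(\beta)\in1+I,\qquad u^*=u_j\,w^{-1/l'},$$
where the root is taken in $1+I$. We have $(u^*)^{l'}=c(\beta)h^{-l}$ and $\partial u^*=0$.

A change of determination multiplies $u_j$, and hence $u^*$, by an element of $1+I$. It multiplies $(u^*)^{l'}$ by an element of $1+h\hO$. So it multiplies $u^*$ itself by an element of $1+h\hO$. It therefore changes $u^*$ by an element of $hu_j\hO\subset I$.

It follows that $u_j-u^*$ still satisfies (1) and (2). It belongs to $u_jI$, so its pole order is smaller than that of $u_j$ along every branch. We replace $u_j$ by $u_j-u^*$. After finitely many steps there is no pole left.
\end{proof}

The next lemma says that our first integrals have a compact level set.

\begin{lem}\label{lemcompact}
There are a non-empty compact subset $N\subset W$ and single-valued sections $e_1,\dots,e_\nu$ of $\hO$ on a neighbourhood of $N$ such that $\partial e_i=0$ for all $i$, the section $e_1$ generates the ideal of $D$, and the common zero set of the $e_i$ is $N$.
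\end{lem}

\begin{proof}
Fix $\zeta_0\in W$ and a determination at $\zeta_0$. Let $b^0$, $\beta^0$ and $u^0$ be the values of $b$, $\beta$ and $u$ at $\zeta_0$. On the compact fibre $b^{-1}(b^0)\subset W$, the value of $u$ is well defined modulo $\pi_{b^0}(\Lambda)$. Let $N$ be the set of points of this fibre where the value belongs to $u^0+\pi_{b^0}(\Lambda)$.

By \eqref{eqdiscrete}, the set $N$ is closed. For the same reason, at each point of $N$ exactly one determination gives $u$ the value $u^0$, and this determination does so at the nearby points of $N$ as well. These determinations thus glue along $N$, and hence on a neighbourhood of $N$. We take $(e_1,\dots,e_\nu)=(h,\beta-\beta^0,u-u^0)$.
\end{proof}

\begin{propo}\label{propoD}
The assumption $D\ne0$ is contradictory.
\end{propo}

\begin{proof}
Let $J$ be the ideal generated by the $e_i$. Since $e_1$ is an equation of $D$, the ringed space $(N,\hO/J^j)$ is a compact complex space for every $j\ge1$. Its map to $Z$ is locally a closed immersion, hence finite. Let $\mathcal Q_j$ be the direct image of its structure sheaf, which is a coherent sheaf on $Z$.

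Let $\mathcal A=\C[[X_1,\dots,X_\nu]]$, with maximal ideal $\mathfrak m$, and let $X_i$ act on $\mathcal Q_j$ by $e_i$. Direct image by a finite map is exact, so $\mathcal Q_{j+1}/\mathfrak m^j\mathcal Q_{j+1}=\mathcal Q_j$. By GAGA, the $\mathcal Q_j$ are algebraic. Grothendieck's existence theorem \cite[5.1.4]{EGA} says that such a compatible system on a proper $\mathcal A$-scheme comes from a coherent sheaf. Thus there is a coherent sheaf $\mathcal Q$ on $Z\times\Spec\mathcal A$ with $\mathcal Q/\mathfrak m^j\mathcal Q=\mathcal Q_j$ for all $j$.

The sheaf $\mathcal Q_1$ is supported in $D$. By Nakayama's lemma, $\mathcal Q$ vanishes at the generic point of the closed fibre $Z$. Let $\zeta_0\in N$, and let $Z'$ be an affine open neighbourhood of its image in $Z$. Over $Z'$, the sheaf $\mathcal Q$ is then killed by a finite sum
$$\sum_if_i\otimes g_i\in\cO(Z')\otimes_\C\mathcal A$$
which is non-zero modulo $\mathfrak m$. We may take the $f_i$ linearly independent over $\C$. Some $g_i$ has a non-zero constant term.

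In the ring of formal power series of $Z$ at $\zeta_0$, the element $\sum f_i\,g_i(e_1,\dots,e_\nu)$ belongs to every power of $J$. Therefore
$$\sum_if_i\,g_i(e_1,\dots,e_\nu)=0.$$
The field of fractions $\Omega$ of this ring is a differential extension of $\C(Z)$, and the $g_i(e_1,\dots,e_\nu)$ are constants of $\Omega$, not all zero. But a differential field and the constants of any extension are linearly disjoint over the constants of the first field; see \cite[II.1]{Kol}. By \eqref{eqconst}, the $f_i$ are thus linearly dependent over $\C$, which is a contradiction.
\end{proof}

\subsection{}\label{subsum}
We drop the standing assumptions and collect what has been proved.

\begin{theo}\label{main}
Let $F$ be a field of characteristic zero, let $\partial$ be a derivation of $F$, and let $[A]$ be a regular singular system over $F(z)$. Assume that $\partial$ kills the finite singular points. More generally, it is enough to assume that $\partial$ agrees on these points with a derivation $\partial_0$ of $F$ for which $[\Ass]$ is integrable. Then the following are equivalent:
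\begin{enumerate}
\item $[\Ass]$ is $\partial$-integrable.
\item $[\Ass]$ is $\partial$-integrable modulo almost all primes.
\item $\partial\chi_p\equiv0$.
\end{enumerate}
In particular, if $[A]$ is completely reducible, then it is $\partial$-integrable if and only if it is so modulo almost all primes.
\end{theo}

\begin{proof}
Lemma~\ref{lemeasy} gives $(1)\Rightarrow(2)\Rightarrow(3)$. If $\partial$ kills the finite singular points, then $(3)\Rightarrow(1)$ follows from Propositions~\ref{propoD} and~\ref{propobounded}. In the general case, we have $\partial_0\chi_p\equiv0$ by Lemma~\ref{lemeasy}. So (3) holds for $\partial-\partial_0$, which kills the finite singular points. Hence $[\Ass]$ is integrable for $\partial-\partial_0$, and therefore for $\partial$.
\end{proof}

We now return to the setting of \cite{Dre}. Let $F$ be a universal differential field for a finite set $\Delta$ of commuting derivations. For a subspace $\mathbb D$ of the $F$-span $F\Delta$, let $F^{\mathbb D}$ be the field of its constants.

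\begin{coro}
Let $[A]$ be a regular singular system over $F(z)$ whose singular points are $\Delta$-constants and whose usual Galois group is $\mathrm{SL}_n$. Then its parameterized Galois group is conjugate to $\mathrm{SL}_n(F^{\mathbb D})$, where
$$\mathbb D=\{\partial\in F\Delta\mid\partial\chi_p\equiv0\}.$$
\end{coro}

\begin{proof}
The parameterized group is Zariski dense in $\mathrm{SL}_n$. It is known that it is then conjugate to $\mathrm{SL}_n(F^{\mathbb D})$, where $\mathbb D$ is the space of the $\partial\in F\Delta$ for which $[A]$ is integrable. See \cite[Proposition 42]{Cas} and \cite{CS}, together with \cite{Dre} for $n=2$ and \cite{GO} in general. The system is irreducible, so Theorem~\ref{main} identifies this space.
\end{proof}

\begin{coro}
Let $(F,\partial)$ be a differential field of characteristic zero. Let $\px^2y=ry$, with $r\in F(z)$, be a Fuchsian equation without Liouvillian solutions, whose finite singular points are killed by $\partial$. Then \eqref{eqD} has a solution in $F(z)$ if and only if it has a rational solution modulo almost all primes.
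\end{coro}

\begin{proof}
In characteristic different from $2$, the upper right entry of a solution $B$ of \eqref{eqint} for the companion system solves \eqref{eqD}. Conversely, a solution $b$ of \eqref{eqD} gives the solution
$$B=\begin{pmatrix}-\px b/2&b\\ rb-\px^2b/2&\px b/2\end{pmatrix}.$$
This is the computation of \cite{Dre}. The equation is irreducible, so Theorem~\ref{main} applies.
\end{proof}

\section{Examples}

The first example has moving singular points. The other two show that almost all primes, and the semisimplification, are needed in Theorem~\ref{main}.

\begin{ex}[Schlesinger equations]
Let $M\ge2$, and let
$$A=\sum_{i=1}^M\frac{R_i}{z-s_i},$$
where the $s_i$ and the entries of the $R_i$ are independent variables generating $F$ over $\Q$. This system is irreducible. The Schlesinger vector fields $\sigma_j$ are defined by
$$\sigma_js_i=\delta_{ij},\qquad\sigma_jR_i=\frac{[R_j,R_i]}{s_j-s_i}\quad(i\ne j),\qquad\sigma_j\Big(\sum_iR_i\Big)=0.$$
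The system is $\sigma_j$-integrable, with $B=-R_j/(z-s_j)$. So Theorem~\ref{main} applies to every derivation $\partial$ of $F$, with $\partial_0=\sum_j(\partial s_j)\sigma_j$.

Assume that $\partial\chi_p\equiv0$, and let $B$ solve \eqref{eqint} for $\partial-\partial_0$. No two eigenvalues of a residue, including the residue at infinity, differ by a non-zero integer. Looking at the most polar terms, we see that $B$ has no pole on $\PP^1$. So $B$ is independent of $z$, and $(\partial-\partial_0)R_i=[B,R_i]$. Thus the rational vector fields that preserve almost all the $\chi_p$ are exactly the combinations of the Schlesinger fields and the simultaneous conjugations.

Theorem~\ref{main} applies in the same way to every rational vector field on an irreducible subvariety which is stable under the $\sigma_j$.
\end{ex}

\begin{ex}[Supersingular primes]\label{exss}
Let $f=z^3-z$, and consider the equation
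$$f\,\px^2y+\tfrac12(\px f)\,\px y=t^2y.$$
It is irreducible and Fuchsian, with singular points $0,\pm1,\infty$, and its solutions are $\exp\big(\pm t\int dz/\sqrt f\big)$. For odd $p$, let $H_p$ be the coefficient of $z^{p-1}$ in $f^{(p-1)/2}$. Modulo $p$, we have $\px^{p-1}f^{-1/2}=-H_pf^{-p/2}$, so that
$$\chi_p=T^2-\frac{(t^p-H_pt)^2}{f^p}.$$
The integer $H_p$ vanishes modulo $p$ exactly when $p$ is congruent to $3$ modulo $4$. For these primes, $dz/\sqrt f$ is exact, and the equation is $\partial_t$-integrable modulo $p$. For the other odd primes, $\partial_t\chi_p\ne0$ modulo $p$. So the equation is integrable modulo half of the primes, but not in characteristic zero.
\end{ex}

\begin{ex}[A non-split extension]
Let
$$A=\begin{pmatrix}0&\frac1z+\frac t{z-1}\\0&0\end{pmatrix}.$$
We have $\chi_p=T^2$ for every $p$. The monodromy matrices around $0$ and $1$ are unipotent, and their logarithms are proportional, with ratio $t$. This ratio is invariant under conjugation, so $[A]$ is not $\partial_t$-integrable, although $[\Ass]$ is.
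\end{ex}

\end{document}
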